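\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\I}{\mathrm{i}}
\newcommand{\J}{\mathrm{j}}
\newcommand{\K}{\mathrm{k}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Fws}{\mathfrak{F}^{\mathrm{w.s.}}}
\newcommand{\sys}{\operatorname{sys}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

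\title{S-duality and the completeness of instanton corrected q-map spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instanton corrected q-map spaces are quaternionic K\"ahler (QK) manifolds modelling the type IIB hypermultiplet moduli space with perturbative, world-sheet, D($-1$) and D1 corrections. For one value of the one-loop parameter, Cort\'es and Tulli proved that the S-duality group $\SL$ acts isometrically on every invariant open subset, and they found such subsets in one family of examples. We remove the invariance hypothesis: invariant domains always exist, and the metric extends to an explicit maximal one. Next we give a criterion for geodesic completeness, namely a sign condition on the world-sheet prepotential and a lower bound on the one-loop parameter. The criterion is also necessary if completeness is required for all positive multiples of the underlying cubic. It covers the examples of Cort\'es and Tulli and the resolved conifold. Finally, we determine all Killing fields when the instanton charges span, and we show that a metric with non-trivial instanton corrections never extends to a complete QK manifold of finite volume.
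\end{abstract}

\tableofcontents

\section{Introduction}

A projective special real (PSR) manifold is an open subset $\mathcal H$ of the level set $\{h=1\}$ of a real cubic form $h$ on $\R^n$, such that $-\partial^2h$ is positive definite on $T\mathcal H$. The q-map produces from it a quaternionic K\"ahler (QK) manifold of dimension $4n+4$. In Calabi--Yau compactifications of type IIB string theory this is the classical hypermultiplet moduli space. The quantum corrections considered here depend on a one-loop parameter $c_\ell\in\R$ and on integers $\chi$ and $n_q$, which are encoded in the world-sheet prepotential
\begin{equation}\label{Fws}
\Fws=\frac{(Z^0)^2}{(2\pi\I)^3}\Big(\frac{\chi}{2}\zeta(3)-\sum_{q}n_q\,\mathrm{Li}_3\big(e^{2\pi\I q_aZ^a/Z^0}\big)\Big),\qquad q\in\Z_{\ge0}^n-\{0\}.
\end{equation}
The work closest to ours is the following.
\begin{itemize}
\item In the physics literature, the $\SL$-invariant potential containing the D($-1$) and D1 instantons was found in \cite{RRSTV}. The twistor description of S-duality was developed in \cite{AS,AP}.
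\item Cort\'es and Tulli constructed the corrected metrics $(\widetilde N,g_{\overline N})$ rigorously \cite{CT22,CT23}. For $c_\ell=\frac{\chi}{192\pi}$, their main theorem \cite[Theorem 4.7]{CT23} gives an isometric action of
\[
\mathcal G:=\SL\ltimes(\Z^n\ltimes H_{2n+2,D}),
\]
\emph{provided} that $\widetilde N$ is $\SL$-invariant. Here $H_{2n+2,D}$ is a subgroup of a Heisenberg group. Unconditionally, they obtain invariant domains for the two standard generators of $\SL$ separately.
\item If $\mathcal H$ is complete, then so is the classical q-map metric \cite{CHM}, and so is its one-loop deformation with $c_\ell\ge0$ \cite{CDS}. We know of no completeness theorem in the presence of D-instantons. Alexandrov and Banerjee \cite{AB} found that D($-1$) instantons do not remove the singularity present for $\chi<0$, and gave an S-duality invariant equation for it.
\end{itemize}
Three questions are left open in \cite{CT23}. Is $\SL$ a universal group of isometries? Do the examples of that paper, or the metric of the resolved conifold, extend to complete manifolds? Can such an extension have finite volume, as the swampland conjectures would suggest? We answer the first two affirmatively and the third negatively.

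\subsection{Summary of main results}

Throughout, $\mathcal H$ is connected and every $q$ with $n_q\ne0$ is positive on the cone $U=\R_{>0}\mathcal H$. The group $\mathcal G$ acts on an ambient manifold $\N\supset\widetilde N$. On $\N$ we have the corrected dilaton $f$ and an explicit symmetric matrix $\Phi$ of size $n+2$, given in \eqref{Phi}. We put
\[
\N_+:=\{f>0,\ \Phi\text{ has signature }(1,n+1)\}.
\]
This set contains the positive definite domain $\widetilde N_+\subset\widetilde N$ of \cite{CT23}.

\medskip\noindent\textbf{Theorem \ref{thmS}.} Let $c_\ell=\frac{\chi}{192\pi}$, the other data being arbitrary.
\begin{itemize}
\item The metric extends from $\widetilde N_+$ to a positive definite QK metric $g$ on $\N_+$, and $\mathcal G$ acts on $(\N_+,g)$ by isometries. We have $\N_+=\SL\cdot\widetilde N_+$, and $g$ does not extend continuously to any boundary point of $\N_+$ in $\N$.
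\item $\widetilde N_+$ itself contains a non-empty connected $\mathcal G$-invariant open set.
\end{itemize}
For every other value of $c_\ell$, S-duality is not isometric.

\medskip
Let $\widehat N$ be the component of $\N_+$ containing the region of large volume and weak coupling. By a \emph{complete extension} of the metric we mean any complete QK manifold that contains an isometric copy of a non-empty open subset of $\widehat N$.

\medskip\noindent\textbf{Theorem \ref{thmC}.} If $\mathcal H$ is complete, the following are equivalent.
\begin{itemize}
\item $\Im\Fws(1,z)\ge0$ for all $z\in\R^n+\I U$, and $c_\ell\ge\frac{\chi}{192\pi}$.
\item For every $\kappa>0$, the space $(\widetilde N_+,g_{\overline N})$ defined by the cubic $\kappa h$ is complete.
\item For arbitrarily large $\kappa$, the metric defined by $\kappa h$ has a complete extension.
\end{itemize}

In that case $\widetilde N_+=\N_+=\{f>0\}$ (Theorem \ref{thmsuff}), so at the threshold $c_\ell=\frac{\chi}{192\pi}$ we obtain complete QK manifolds on which $\mathcal G$ acts isometrically. The sign condition holds whenever $\chi\ge2\sum|n_q|$. The resolved conifold has equality here.

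\medskip\noindent\textbf{Theorems \ref{thmK} and \ref{thmV}.} Let $c_\ell$ be arbitrary.
\begin{itemize}
\item If the $q$ with $n_q\ne0$ span $\R^n$, then every local Killing field of $\widehat N$ lies in the Lie algebra $\R^{n+2}$ of $\mathcal G$.
\item If $\Fws\ne0$, then no complete extension has finite volume.
\end{itemize}

\begin{remark}
For a single cubic $h$ and $\Fws\ne0$, we prove that a complete extension forces $0<\chi\le192\pi c_\ell$ (Theorem \ref{thmnec}). For complete $\mathcal H$ this condition is also sufficient when all $n_q$ vanish. For general $n_q$ we do not have a necessary and sufficient condition at fixed $h$. We also do not determine the group of components of the full isometry group.
\end{remark}

Our starting point is a Gibbons--Hawking form of the metric. Such descriptions of QK metrics with $n+2$ commuting Killing fields are known in general \cite{dWS,Ionas}. The potential $\F$ below, and the linear action of $\SL$ on its arguments, are taken from \cite{RRSTV}. Our contribution is the analysis of the signature of $\Phi$ and of the resulting global geometry.

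\subsection{Organization of topics}
\begin{itemize}
\item Section \ref{secGH} recalls the construction of \cite{CT23} and expresses the metric through $\Phi$.
\item Section \ref{secS} shows that S-duality is universal.
\item Section \ref{secC} treats completeness.
\item Section \ref{secK} treats Killing fields and finite volume. It uses a Bochner theorem proved in Appendix \ref{app}.
\item Section \ref{secE} applies the results to the examples proposed in \cite{CT23}.
\end{itemize}

\section{Instanton corrected q-map metrics and their Gibbons--Hawking description}\label{secGH}

We first state what we use from \cite{CT23}. We then derive a formula for the metric whose only denominators are $f$ and $\det\Phi$. Indices range over $a,a'\in\{1,\dots,n\}$, $i,j\in\{0,\dots,n\}$ and $I,J\in\{\flat,0,\dots,n\}$, where $n\ge1$. A non-degenerate form with exactly one positive eigenvalue is called \emph{Lorentzian}.

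\subsection{Setting}

Let $h,\mathcal H,U,\chi,n_q,c_\ell$ be as in the introduction. The data of \cite[Section 3.1]{CT23} take this form once $\mathcal H$ is replaced by a component of the subset on which the charges are positive. As in that paper, $\sum|n_q|e^{-q\cdot t}$ is assumed to converge locally uniformly on $U$. We write
\[
\mathfrak F=-\frac{h(Z^1,\dots,Z^n)}{Z^0}+\Fws,\qquad \mathfrak F_{ij}=\partial_{Z^i}\partial_{Z^j}\mathfrak F,\qquad \delta:=\frac{\chi}{192\pi}-c_\ell .
\]
For $z=b+\I t$ in the tube $D:=\R^n+\I U$ put
\begin{equation}\label{uphi}
u:=\tfrac12\Im\Fws(1,z)=\frac{\frac\chi2\zeta(3)-\sum_qn_q\Re\mathrm{Li}_3(e^{2\pi\I q\cdot z})}{2(2\pi)^3},\qquad
\phi:=u-t\cdot\partial_tu,\qquad \V:=h(t)-\phi .
\end{equation}
The function $u$ is pluriharmonic, and it is even and periodic in $b$. For $Z=Z^0(1,z)$, homogeneity gives $-\Im\mathfrak F_{ij}Z^i\overline Z^j=4|Z^0|^2\V$. The Levi form of this function is $-\Im\mathfrak F_{ij}$. The projective special K\"ahler domain is
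\[
\overline M:=\{z\in D\mid \V>0,\ -\Im\mathfrak F_{ij}\text{ is Lorentzian}\}.
\]
Equivalently, $\overline M$ is the set where $\V>0$ and $-\log\V$ has positive definite Levi form.

Let $\mathfrak H$ be the upper half-plane. The ambient manifold is $\N:=\mathcal B\times\R^{n+2}$, with base $\mathcal B:=\mathfrak H\times D\times\R^n\ni(\tau,b+\I t,c)$ and fibre coordinates $(\psi,c_0,c_a)$. The mirror map \cite[Definition 3.5]{CT23} gives a second set of global coordinates $(Z^i,\zeta^i,\widetilde\zeta_i,\sigma)$, with
\begin{equation}\label{mirror}
Z=\tau_2(1,z),\qquad \zeta^0=\tau_1,\qquad\zeta^a=\tau_1b^a-c^a .
\end{equation}
Of the remaining relations we only need that $\widetilde\zeta_i-c_i$ and $\sigma+\zeta^i\widetilde\zeta_i+2\psi$ are functions on $\mathcal B$. A matrix $A=\left(\begin{smallmatrix}m'&l'\\m&l\end{smallmatrix}\right)\in\SL$ fixes the $c_a$ and acts by
\begin{equation}\label{action}
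\tau\mapsto\frac{m'\tau+l'}{m\tau+l},\quad t\mapsto|m\tau+l|t,\quad\binom cb\mapsto A\binom cb,\quad\binom{c_0}\psi\mapsto(A^{\top})^{-1}\binom{c_0}\psi .
\end{equation}
The normal subgroup $\Z^n\ltimes H_{2n+2,D}$ of $\mathcal G$ fixes $\tau$ and $t$, and translates $(b,c)$ by $\Z^{2n}$. Its identity component is generated by
\[
X^\flat:=\partial_\psi=-2\partial_\sigma,\qquad X^i:=\partial_{c_i}=\partial_{\widetilde\zeta_i}-\zeta^i\partial_\sigma .
\]

For $\gamma=(q_i)\in\Z^{n+1}-\{0\}$, the non-zero BPS indices are among $\Omega(q_0,0)=-\chi$ and $\Omega(q_0,\pm q)=n_q$. Put $Z_\gamma=q_iZ^i$, $\Upsilon_\gamma=\D Z_\gamma/Z_\gamma-\D\overline Z_\gamma/\overline Z_\gamma$ and $e_{\gamma,k}=\Omega(\gamma)e^{-2\pi\I kq_i\zeta^i}$. In the next formulas $Z^0$ ranges over $\mathbb C^\times$, the sums run over $\gamma$ and $k\ge1$, and the Bessel functions are evaluated at $2\pi k|Z_\gamma|$:
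\begin{align}
f&=8\pi|Z^0|^2\V-16\pi c_\ell+\frac1\pi\sum\frac{e_{\gamma,k}}k|Z_\gamma|K_1,\label{fB}\\
T_{ij}&=-\Im\mathfrak F_{ij}-\frac1{2\pi}\sum e_{\gamma,k}\,q_iq_jK_0,\notag\\
Y_i&=\D\widetilde\zeta_i-\Re\mathfrak F_{ij}\D\zeta^j+\frac1{4\pi}\sum e_{\gamma,k}\,q_i|Z_\gamma|K_1\Upsilon_\gamma,\notag\\
\theta_3&=\pi(\D\sigma+\widetilde\zeta_i\D\zeta^i-\zeta^i\D\widetilde\zeta_i)+2\pi\I(\overline\partial-\partial)(|Z^0|^2\V)-\frac{\I}{4\pi}\sum\frac{e_{\gamma,k}}k|Z_\gamma|K_1\Upsilon_\gamma .\notag
\end{align}
All of these are real. The form $W_i+W_i^{\mathrm{inst}}$ of \cite{CT23} equals $Y_i+\I T_{ij}\D\zeta^j$. By \cite[Section 2.1 and the proof of Proposition 5.2]{CT23}, the underlying hyperk\"ahler structure has
\[
g_N=2\pi\big(T_{ij}(\D Z^i\D\overline Z^j+\D\zeta^i\D\zeta^j)+T^{ij}Y_iY_j\big),\qquad\omega_1+\I\omega_2=2\pi\,\D Z^i\wedge(Y_i+\I T_{ij}\D\zeta^j).
\]
With $V=2\I(Z^i\partial_{Z^i}-\overline Z^i\partial_{\overline Z^i})$, set
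\[
f_3=f-\tfrac12g_N(V,V),\quad\eta=\theta_3-\tfrac12\iota_Vg_N,\quad\theta_0=-\tfrac12\D f,\quad\theta_1+\I\theta_2=-\tfrac\I2\iota_V(\omega_1+\I\omega_2).
\]
The instanton corrected q-map metric is the restriction to $Z^0>0$ of
\begin{equation}\label{HKQK}
g_{\overline N}=-\frac1f\Big(\frac2{f_3}\eta^2+g_N-\frac2f\sum_{k=0}^3\theta_k^2\Big).
\end{equation}
Its domain $\widetilde N\subset\N$ is the non-empty open set where $z\in\overline M$ and none of $\det T$, $f$, $f_3$, $g_N(V,V)$ vanishes. As in \cite[Section 5]{CT23}, these conditions are imposed pointwise, for all $\tau_2>0$. The metric is positive definite on
\[
\widetilde N_+:=\{z\in\overline M,\ T\text{ Lorentzian},\ f>0,\ f_3<0\}\subset\widetilde N .
\]

We use three further results.
\begin{itemize}
\item[(R1)] \cite[Theorem 4.7]{CT23} The group generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\Z^n\ltimes H_{2n+2,D}$ acts isometrically on $\widetilde N$. It contains the maps $(\zeta,\sigma)\mapsto(\zeta+\epsilon,\sigma+\epsilon^i\widetilde\zeta_i)$ with $\epsilon\in\Z^{n+1}$. If $\delta=0$, then $\SL$ acts isometrically on every invariant open subset of $\widetilde N$.
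\item[(R2)] \cite[Proposition 3.15 and Remark 3.16]{CT23} Poisson resummation of \eqref{fB} gives, after collecting proportional lattice vectors,
\begin{equation}\label{fP}
f=8\pi\tau_2^2\Big(h(t)-\sum_{(m,l)}\frac{\phi(mc+lb+\I|m\tau+l|t)}{|m\tau+l|^3}\Big)+16\pi\delta .
\end{equation}
The sum runs over coprime pairs modulo sign.
\item[(R3)] \cite[Section 1 and the proof of Theorem 2]{ACDM} The metric \eqref{HKQK} has reduced scalar curvature $-2$. Its quaternionic bundle $Q$ has a frame $(J_k)$ with connection forms $\theta_k/f$, $k=1,2,3$. The curvature forms are a fixed non-zero multiple of the K\"ahler forms of the $J_k$.
\end{itemize}

Since $U$ is open, $q\cdot t\ge\varepsilon|q|$ and $|Z_\gamma|\ge\varepsilon|\gamma|$ hold locally uniformly for the charges that occur. The series above and those in the mirror map therefore converge normally in complex neighbourhoods. They are real analytic on the connected manifold $\N$. By the decay of the Bessel functions,
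\begin{equation}\label{weak}
f/(8\pi\tau_2^2)\to\V,\qquad T_{ij}\to-\Im\mathfrak F_{ij}\qquad(\tau_2\to\infty),
\end{equation}
locally uniformly in $z$. Differentiating \eqref{fB} with $(sK_1(s))'=-sK_0(s)$ and $K_0'=-K_1$ gives
\begin{equation}\label{fder}
\begin{gathered}
\partial_{\overline Z^i}f=2\pi T_{ij}Z^j,\qquad\partial_{\zeta^i}f=-2\pi Y_i(V),\\
(\partial_{\zeta^i}\partial_{\zeta^j}+2\partial_{Z^i}\partial_{\overline Z^j}+2\partial_{\overline Z^i}\partial_{Z^j})f=8\pi T_{ij}.
\end{gathered}
\end{equation}

\subsection{The potential and its quadratic form}

Identify $\R^3$ with the imaginary quaternions, spanned by $\I,\J,\K$. For $r=(r^I)\in(\R^3)^{n+2}$ with $\mathsf a:=|r^\flat\times r^0|\ne0$, let $\Pi$ be the plane spanned by $r^\flat$ and $r^0$. Put $\nu:=r^\flat\times r^0/\mathsf a$ and $x^a:=\nu\cdot r^a$. Let $\mathcal R$ be the set of such $r$ with $x\in U$. The map
\begin{equation}\label{section}
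r^\flat=\I,\qquad r^i=\zeta^i\I+Z^i\J
\end{equation}
identifies $\mathcal B$ with a section of the free action of $\R_{>0}\times\mathrm{SO}(3)$ on $\mathcal R$. On this section
\[
r^0=\tau_1\I+\tau_2\J,\qquad r^a=b^ar^0-c^ar^\flat+x^a\K,\qquad x=\tau_2t,\qquad\mathsf a=\tau_2 .
\]
Let $\lambda\in\Pi$ run over the primitive vectors, modulo sign, of the lattice dual to $\Z r^\flat+\Z r^0$. Put $z_\lambda^a:=\lambda\cdot r^a+\I|\lambda|x^a$ and
\begin{equation}\label{pot}
\F_0:=\frac1{\mathsf a}\Big(h(x)-\sum_\lambda\frac{\phi(z_\lambda)}{|\lambda|^3}\Big),\qquad\F:=\F_0+2\delta|r^\flat|,\qquad\varrho:=2\F .
\end{equation}
These functions are rotation invariant and homogeneous of degree one. On the section, the vector with $\lambda\cdot r^\flat=-m$ and $\lambda\cdot r^0=l$ has length $|m\tau+l|/\tau_2$. Hence \eqref{fP} says that $f=8\pi\F=4\pi\varrho$.

Let $E=\R^{n+2}$ with coordinates $y^I$, and identify $\R^n$ with $\{y^\flat=y^0=0\}\subset E$. For $e\in\R^3$ put $r(e):=(r^I\cdot e)\in E$, so that $r(\nu)=x$. Every $y\in E$ is uniquely of the form
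\[
y=r(\alpha)+v,\qquad\alpha\in\Pi,\quad v\in\R^n .
\]

\begin{definition}
For $z=b+\I t\in D$, $s\in\R$ and $v\in\R^n$ let
\[
B_z(s,v):=s^2(3\phi-t\cdot\partial_t\phi)+2s\,v\cdot\partial_b\phi-\partial_t^2u(v,v).
\]
With $\alpha_\lambda:=\alpha\cdot\lambda/|\lambda|$, we define symmetric bilinear forms on $E$ by
\begin{equation}\label{Phi}
\begin{split}
\Phi_0(y,y)&:=\frac{\partial^2h_x(v,v)}{\mathsf a}-2\F_0|\alpha|^2-\frac2{\mathsf a}\sum_\lambda\frac{B_{z_\lambda}(\alpha_\lambda,|\lambda|v)}{|\lambda|^3},\\
\Phi(y,y)&:=\Phi_0(y,y)+4\delta(y^\flat)^2/|r^\flat| .
\end{split}
\end{equation}
We write $\Phi_{IJ}$ for the matrix of $\Phi$ and $\Phi^{IJ}$ for its inverse.
\end{definition}

Both forms are rotation invariant and homogeneous of degree $-1$ in $r$. Let $\nabla_I$ be the gradient in $r^I$, and let $y\otimes e$ be the variation $\dot r^I=y^Ie$.

\begin{lemma}\label{lemPhi}
We have $\Phi_{IJ}r^J=2\nabla_I\F$, $\ \Phi_{IJ}\,r^I\cdot r^J=\varrho$, and $\Phi_{aa'}=\nabla_a\cdot\nabla_{a'}\F$.
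\end{lemma}
\begin{proof}
From the definition of $\phi$ and the pluriharmonicity of $u$,
\begin{equation}\label{phider}
\partial_{t^a}\phi=-t^{a'}\partial_{t^a}\partial_{t^{a'}}u,\qquad(\partial_{b^a}\partial_{b^{a'}}+\partial_{t^a}\partial_{t^{a'}})\phi=-2\partial_{t^a}\partial_{t^{a'}}u .
\end{equation}
The second equation gives the third claim. The second claim follows from the first by Euler's identity.

The first claim reads $\Phi(y,r(e))=2\D\F(y\otimes e)$. The terms containing $\delta$ agree, so let $\delta=0$. For $y=r(e')$ both sides are symmetric in $e,e'$, by rotation invariance. It therefore suffices to check three variations.
\begin{itemize}
\item $r(\alpha)\otimes\alpha$ fixes $x$ and $\lambda\cdot r^a$. It changes $\log\mathsf a$ by $|\alpha|^2$ and $\log|\lambda|$ by $-\alpha_\lambda^2$. This gives the terms of \eqref{Phi} quadratic in $\alpha$.
\item $v\otimes\alpha$ only changes $\Re z_\lambda$, by $\alpha_\lambda|\lambda|v$. This gives the mixed terms.
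\item $v\otimes\nu$ only changes $x$, by $v$. Here the claim follows from $\partial^2h_x(v,x)=2\D h_x(v)$ and the first equation of \eqref{phider}.\qedhere
\end{itemize}
\end{proof}

\subsection{The metric}

Put $Y':=\Im(T_{ij}\overline Z^i\D Z^j)-\theta_3/2\pi$ and $Y_\flat:=Y'-\zeta^iY_i$. By the form of the mirror map, $Y_\flat-\D\psi$ and $Y_i-\D c_i$ are analytic one-forms on $\mathcal B$. In particular $Y_I(X^J)=\delta_I^J$. Define quaternion-valued one-forms $\vartheta_I:=Y_I+\Phi_{IJ}\D r^J$. Wherever $f\det\Phi\ne0$, put
\begin{equation}\label{metric}
g:=\frac{|\vartheta_Ir^I|^2}{2\varrho^2}-\frac{\Phi^{IJ}\vartheta_I\overline\vartheta_J}{2\varrho},\qquad\text{so that}\qquad g(X^I,X^J)=\frac{r^I\cdot r^J}{2\varrho^2}-\frac{\Phi^{IJ}}{2\varrho}.
\end{equation}

\begin{proposition}\label{propg}\leavevmode
\begin{itemize}
\item[(i)] $\Phi_{ij}=T_{ij}$, and $f_3=4\pi\det\Phi/\det T$ wherever $\det T\ne0$. Consequently
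\[
\widetilde N_+=\N_+\cap\{z\in\overline M,\ \Phi^{\flat\flat}<0\}.
\]
\item[(ii)] $g=g_{\overline N}$ on $\widetilde N$.
\item[(iii)] $g$ is a positive definite QK metric on $\N_+$, and (R3) holds there.
\item[(iv)] Let $\Psi$ be a smooth function on $\mathcal B$, extended to $\mathcal R$ invariantly under $\R_{>0}\times\mathrm{SO}(3)$. Then on $\N_+$
\begin{equation}\label{grad}
|\D\Psi|_g^2\le-2\varrho\,\Phi^{IJ}\,\nabla_I\Psi\cdot\nabla_J\Psi .
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
(i) We use \eqref{section} for all $Z^0\in\mathbb C^\times$. The phase of $Z$ acts by rotations about $\I$, so $f=8\pi\F$ still holds. Lemma \ref{lemPhi} and \eqref{fder} give
\[
\Phi_{aa'}=T_{aa'},\qquad\Phi_{ij}Z^j=T_{ij}Z^j,\qquad P_i:=\Phi_{i\flat}+\Phi_{ij}\zeta^j=\frac{\partial_{\zeta^i}f}{4\pi}=-\frac12Y_i(V).
\]
As $Z^0\ne0$, the first two equations imply $\Phi_{a0}=T_{a0}$, and then $\Phi_{00}=T_{00}$. Take the basis of $E$ formed by $r(\I)=(1,\zeta^i)$ and the standard basis of $\{y^\flat=0\}$. By the second identity of Lemma \ref{lemPhi}, the matrix of $\Phi$ in this basis is
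\[
\begin{pmatrix}\varrho-T_{ij}Z^i\overline Z^j&P^\top\\P&T\end{pmatrix}.
\]
Its Schur complement is $\Sigma:=\det\Phi/\det T=\varrho-T_{ij}Z^i\overline Z^j-P_iT^{ij}P_j$. On the other hand, $g_N(V,V)=8\pi(T_{ij}Z^i\overline Z^j+P_iT^{ij}P_j)$. Hence $f_3=4\pi\Sigma$. The description of $\widetilde N_+$ follows, since $\Phi^{\flat\flat}=\det T/\det\Phi$ and $\Phi$ is congruent to $\Sigma\oplus T$.

(ii) We have $\frac12\iota_Vg_N=2\pi\big(\Im(T_{ij}\overline Z^i\D Z^j)-P_iT^{ij}Y_j\big)$, so $\eta=-2\pi(Y'-P_iT^{ij}Y_j)$. Inverting the block matrix gives
\[
\Phi^{IJ}Y_IY_J=T^{ij}Y_iY_j+\Sigma^{-1}(Y'-P_iT^{ij}Y_j)^2 .
\]
Since $\D r^\flat=0$, it follows that $\frac2{f_3}\eta^2+g_N=2\pi\Phi^{IJ}\vartheta_I\overline\vartheta_J$. Next, using $\J Z=\overline Z\J$,
\begin{align*}
\vartheta_Ir^I&=(Y'+P_j\D r^j)\I+(Y_i+T_{ij}\D r^j)Z^i\J\\
&=\I Y'-P_j\D\zeta^j-T_{ij}\overline Z^i\D Z^j+\big(Z^i(Y_i+\I T_{ij}\D\zeta^j)-\I P_j\D Z^j\big)\J .
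\end{align*}
By \eqref{fder} and the definitions of $Y'$ and the $\theta_k$, this is
\begin{equation}\label{thetas}
2\pi\,\vartheta_Ir^I=\theta_0-\theta_3\I+(\theta_1+\I\theta_2)\J .
\end{equation}
Substituting both identities and $f=4\pi\varrho$ into \eqref{HKQK} gives \eqref{metric}.

(iii) On $\N_+$, the Hermitian form $\langle w,w'\rangle=\Phi_{IJ}w^I\overline{w'^J}$ on the left module $\mathbb H^{n+2}$ is Lorentzian, and $\langle r,r\rangle=\varrho>0$. So it is negative definite on $r^\perp$. For a tangent vector $\xi$, put $w^I=\Phi^{IJ}Y_J(\xi)+\D r^I(\xi)$ and let $w^\perp$ be its projection to $r^\perp$. Then \eqref{metric} reads
\[
g(\xi,\xi)=-\langle w^\perp,w^\perp\rangle/2\varrho\ge0 .
\]
If $w^\perp=0$, then $w=\mathsf qr$ for a quaternion $\mathsf q$, and $\D r(\xi)=\Im w$ is tangent to the orbit of $\R_{>0}\times\mathrm{SO}(3)$. It is also tangent to the section, so $\mathsf q=0$ and $\xi=0$. Thus $g$ is positive definite.

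By (R3), the K\"ahler forms, and hence the $J_k$, are expressed through $g$, $f$ and the $\theta_k$. Their coefficients are quotients of analytic functions on $\N$ by powers of $f\det\Phi$. The quaternion relations and the formula for $\nabla J_k$ hold on a non-empty open set, and therefore on $\N_+$.

(iv) The invariance of $\Psi$ means $r^I\overline{\nabla_I\Psi}=0$. So $w'^I:=\Phi^{IJ}\nabla_J\Psi$ lies in $r^\perp$, and $\D\Psi(\xi)=\Re\langle w^\perp,w'\rangle$. The Cauchy--Schwarz inequality on $r^\perp$ gives \eqref{grad}.
\end{proof}

\section{S-duality as a universal isometry}\label{secS}

We first record how $\Phi_0$ transforms, and then construct an invariant large volume region.

Let $A\in\SL$ act on $E$ by $(y^0,y^\flat)^\top\mapsto A(y^0,y^\flat)^\top$, fixing the $y^a$. By \eqref{action}, $r(A\cdot p)$ equals $|m\tau+l|^{-1}Ar(p)$ up to a rotation. Replacing $(r,y)$ by $(Ar,Ay)$ leaves the lattice $\Z r^\flat+\Z r^0$ and the quantities $\nu,r^a,\alpha,v$ unchanged. It therefore preserves $\F_0$ and $\Phi_0(y,y)$. The same is true for the maps adding integer multiples of $y^\flat$ and $y^0$ to the $y^a$, because $u$ is periodic. Hence
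\begin{equation}\label{inv}
\text{the sign of $\F_0$ and the signature of $\Phi_0$ are $\mathcal G$-invariant.}
\end{equation}
Moreover, where $\Phi_0$ is invertible,
\begin{equation}\label{flat}
\Phi_0^{\flat\flat}(A\cdot p)=\frac{m^2\Phi_0^{00}+2ml\,\Phi_0^{0\flat}+l^2\Phi_0^{\flat\flat}}{|m\tau+l|}\,(p).
\end{equation}

Let $\sys(\tau)$ be the length of a shortest non-zero vector of $\Z\tau+\Z$. It is at most $1$, and equals $1$ for $\tau_2\ge1$. The vector $\sys(\tau)t$ is $\mathcal G$-invariant.

\begin{lemma}\label{lemL}
There is a continuous function $s_0:\mathcal H\to[1,\infty)$ such that the connected $\mathcal G$-invariant open set
\[
\mathcal L:=\{p\in\N\mid t=st_0,\ t_0\in\mathcal H,\ \sys(\tau)s>s_0(t_0)\}
\]
has the following properties. On $\mathcal L$ we have $z\in\overline M$ and $\F_0>0$, the form $\Phi_0$ is Lorentzian, and $\Phi_0^{-1}$ is negative definite on the span of $y^\flat,y^0$. On $\mathcal L\cap\{\tau_2\ge1\}$ the same holds for $\F$ and $\Phi$, so this set lies in $\widetilde N_+$.
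\end{lemma}
\begin{proof}
Write $\Im z_\lambda=s_\lambda t_0$, so that $s_\lambda=|m\tau+l|s$. For $y=r(\alpha)+\tau_2sv$, formulas \eqref{pot} and \eqref{Phi} become
\begin{align*}
\frac{\F_0}{\tau_2^2s^3}&=1-\sum_\lambda\frac{\phi(z_\lambda)}{s_\lambda^3},\\
\frac{\Phi_0(y,y)}{\tau_2^2s^3}&=\partial^2h_{t_0}(v,v)-2|\alpha|^2+2\sum_\lambda\frac{|\alpha|^2\phi(z_\lambda)-B_{z_\lambda}(\alpha_\lambda,s_\lambda v)}{s_\lambda^3}.
\end{align*}
The non-constant terms of $u$ decay exponentially in $s_\lambda$. So for $s_\lambda\ge1$ and $|\alpha|,|v|\le1$ the numerators are bounded, uniformly in $\Re z_\lambda$ and locally uniformly in $t_0$.

The points of $\Z\tau+\Z$ are $\sys(\tau)$-separated. Counting them in annuli gives $\sum s_\lambda^{-3}\le C(\sys(\tau)s)^{-3}$ with an absolute constant $C$. As $\sys(\tau)s\to\infty$, the two expressions therefore tend to $1$ and to $\partial^2h_{t_0}(v,v)-2|\alpha|^2$. The convergence is locally uniform in $t_0$ and uniform in the other variables.

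The limiting form is Lorentzian and positive on $v=t_0$. So $\Phi_0$ is eventually Lorentzian with $\Phi_0(x,x)>0$. Its inverse is then negative definite on the annihilator of $x$, which contains $y^\flat$ and $y^0$. For $\tau_2\ge1$ the terms containing $\delta$ add only $O(s^{-3})$. Finally, the Levi form of $-\log\V$ is $s^{-2}\big(-\frac14\partial^2\log h|_{t_0}+O(s^{-3})\big)$, so $z\in\overline M$ for large $s$. A partition of unity on $\mathcal H$ yields $s_0$.
\end{proof}

We define $\widehat N$ to be the component of $\N_+$ containing $\mathcal L\cap\{\tau_2\ge1\}$.

\begin{theorem}\label{thmS}
Suppose that $c_\ell=\frac{\chi}{192\pi}$.
\begin{itemize}
\item[(i)] $\mathcal G$ acts by isometries on the positive definite QK manifold $(\N_+,g)$, and on its invariant open subset $\mathcal L\subset\widetilde N_+$.
\item[(ii)] $\N_+=\SL\cdot\widetilde N_+$, and $g$ does not extend continuously to any boundary point of $\N_+$ in $\N$.
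\end{itemize}
If $c_\ell\ne\frac{\chi}{192\pi}$, then $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ does not preserve $g$ on any non-empty open set.
\end{theorem}
\begin{proof}
(i) Here $\Phi=\Phi_0$ and $\F=\F_0$, so $\N_+$ is invariant by \eqref{inv}. Lemma \ref{lemL} and Proposition \ref{propg}(i) give $\mathcal L\subset\widetilde N_+$. By (R1), every element of $\mathcal G$ preserves $g$ on $\mathcal L$. After clearing denominators this is an identity between analytic tensors on $\N$, so it holds on $\N_+$.

(ii) Let $p\in\N_+$. A Lorentzian form takes negative values on every plane. So the numerator in \eqref{flat} is negative on an open cone of pairs $(m,l)$, and this cone contains coprime pairs of arbitrarily large length. Let $A$ have such a bottom row. Then $\Phi^{\flat\flat}(A\cdot p)<0$. Since $t$ is multiplied by $|m\tau+l|$, we also have $z(A\cdot p)\in\overline M$ if the pair is long enough. Thus $A\cdot p\in\widetilde N_+$.

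At a boundary point of $\N_+$ we have $f\det\Phi=0$. If $f\ne0$ there, then $\Phi^{-1}$ is unbounded nearby, and so is $g(X^I,X^J)$ by \eqref{metric}. If $f=0$, choose at each nearby point of $\N_+$ a real unit vector $(m,l)$ making the numerator in \eqref{flat} negative. Then $|mX^0+lX^\flat|_g^2\ge|m\tau+l|^2/2\varrho^2$, which is again unbounded.

For the last claim, take $p\in\mathcal L$ with $\tau=\I$, $b=c=0$ and $c_0=\psi=0$. The map $S$ fixes $p$ and exchanges $X^\flat$ and $X^0$ up to sign. At $p$, the form $\Phi_0$ is invariant under a quarter turn of the $(y^\flat,y^0)$-plane. So it is block diagonal, with first block $\beta\cdot\mathrm{Id}_2$ for some $\beta<0$. By \eqref{metric},
\[
|X^\flat|_g^2-|X^0|_g^2=\frac1{2\varrho}\Big(\frac1\beta-\frac1{\beta+4\delta}\Big)\ne0\qquad\text{if }\delta\ne0 .
\]
Hence $S^*g\ne g$ at $p$. By analyticity, $S^*g=g$ cannot hold on an open set.
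\end{proof}

\section{Completeness}\label{secC}

Section \ref{secsuff} derives completeness from the positivity of $u$. Section \ref{secnec} shows that a complete extension forces $\phi$ to be non-negative on a certain domain. The two results are combined in Theorem \ref{thmC}.

\subsection{A sufficient condition}\label{secsuff}

In this subsection $\mathcal H$ is complete. By \cite[Sections 1.2 and 1.3]{CNS}, it is then closed in $\R^n$, the cone $U$ is convex, and $\overline U$ contains no line. Closedness implies $h=0$ on $\partial U$. For $x\in U$ we have the norm
\[
\|v\|_x:=\min\{\mu\ge0\mid\mu x\pm v\in\overline U\}.
\]
Call $v$ \emph{balanced} at $x$ if both vectors $\|v\|_xx\pm v$ lie in $\partial U$.

\begin{lemma}\label{lembal}
Every $v\in\R^n$ is congruent modulo $\R x$ to a balanced vector. If $v$ is balanced, then $\partial^2h_x(v,v)=-2h(x)\|v\|_x^2$.
\end{lemma}
\begin{proof}
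If $v\in\R x$, take the zero vector. Otherwise $U$ meets the span of $x$ and $v$ in a sector of angle less than $\pi$. Write $x=\frac12(e_++e_-)$ with $e_\pm$ on its two boundary rays. Then $v$ is congruent to a multiple of the balanced vector $\frac12(e_+-e_-)$. For balanced $v$ of norm one,
\[
0=h(x+v)+h(x-v)=2h(x)+\partial^2h_x(v,v).\qedhere
\]
\end{proof}

The next lemma is the main estimate. Its constant matches the one in Lemma \ref{lembal} exactly.

\begin{lemma}\label{lemH}
Suppose that $u\ge0$ on $D$. If $z=b+\I t\in D$, $s\in\R$ and $\|v\|_t\le\mu$, then
\[
B_z(s,v)+\mu^2\phi(z)\ge0 .
\]
In particular $\phi\ge0$ and $3\phi-t\cdot\partial_t\phi\ge0$.
\end{lemma}
\begin{proof}
By homogeneity it suffices to show that $B_z(\cos\varphi,v\sin\varphi)+\phi\sin^2\varphi\ge0$ for $\|v\|_t\le1$ and $\varphi\in\R$. On the unit disc consider the holomorphic map
\[
z(w)=b+\frac\I2\Big((t+v)\frac{1+e^{\I\varphi}w}{1-e^{\I\varphi}w}+(t-v)\frac{1+e^{-\I\varphi}w}{1-e^{-\I\varphi}w}\Big).
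\]
Its imaginary part is a combination of $t\pm v\in\overline U$ with positive coefficients, so $z(w)\in D$. Thus $u(z(w))$ is a non-negative harmonic function. By the Herglotz representation there is a positive measure $\mathsf m$ on the circle such that, for real $w$,
\[
u(z(w))=a_0+2a_1w+2a_2w^2+\cdots,\qquad a_k=\int\cos k\theta\,\D\mathsf m(\theta).
\]
Regard $\mathsf D=t\cdot\partial_t$ and $\mathsf D'=v\cdot\partial_b$ as operators with constant coefficients, and put $\mathsf D_k=\cos(k\varphi)\mathsf D-\sin(k\varphi)\mathsf D'$. Taylor expansion gives $a_0=u$, $a_1=\mathsf D_1u$ and $a_2=(\mathsf D_2+\mathsf D_1^2)u$. Therefore
\begin{align*}
0&\le2\int(\cos\varphi-\cos\theta)^2\D\mathsf m=(1+2\cos^2\varphi)a_0-4a_1\cos\varphi+a_2\\
&=\cos^2\varphi\,(3-3\mathsf D+\mathsf D^2)u+2\cos\varphi\sin\varphi\,\mathsf D'(1-\mathsf D)u+\sin^2\varphi\,(1-\mathsf D+\mathsf D'^2)u .
\end{align*}
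At $z$ we have $(1-\mathsf D)u=\phi$, $(3-3\mathsf D+\mathsf D^2)u=3\phi-t\cdot\partial_t\phi$ and $\mathsf D'^2u=-\partial_t^2u(v,v)$. This is the required inequality. The last assertions follow by taking $v=0$.
\end{proof}

\begin{theorem}\label{thmsuff}
Let $\mathcal H$ be complete, $\Im\Fws(1,z)\ge0$ on $D$, and $c_\ell\ge\frac{\chi}{192\pi}$. Then
\[
\widetilde N_+=\N_+=\widehat N=\{f>0\},
\]
and $g_{\overline N}$ is complete on this set.
\end{theorem}
\begin{proof}
\emph{Step 1: the signature.} Fix a point with $f>0$. As $\delta\le0$, we have $2\F_0\ge\varrho>0$ and $\Phi\le\Phi_0$. For $y=r(\alpha)+v$ put $\|y\|^2:=|\alpha|^2+\|v\|_x^2$, and call $y$ balanced if $v$ is. For balanced $y$, Lemmas \ref{lembal} and \ref{lemH} applied to \eqref{Phi} give
\begin{equation}\label{neg}
\Phi(y,y)\le-\frac{2\|v\|_x^2}{\mathsf a}\Big(h(x)-\sum_\lambda\frac{\phi(z_\lambda)}{|\lambda|^3}\Big)-2\F_0|\alpha|^2=-2\F_0\|y\|^2\le-\varrho\|y\|^2 .
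\end{equation}
By Lemma \ref{lemPhi} it follows that
\begin{equation}\label{pos}
\Phi(x,x)=\varrho-\Phi(r(\I),r(\I))-\Phi(r(\J),r(\J))\ge3\varrho .
\end{equation}
If $y\ne0$ is $\Phi$-orthogonal to $x$, choose a balanced $y'\in y+\R x$. Then $\Phi(y,y)\le\Phi(y',y')<0$. So $\Phi$ is Lorentzian. Since $y^\flat$ annihilates $x$, we also have $\Phi^{\flat\flat}<0$.

By \eqref{fP} and $\phi\ge0$ we have $8\pi\tau_2^2\V(z)\ge f>0$. Keep $z$ fixed and let $\tau_2\to\infty$. The vector $y=(0,s,sb+v)=r(s\J/\tau_2)+v$ has $\|y\|^2=\tau_2^{-2}(s^2+\|v\|_t^2)$. Passing to the limit \eqref{weak} in \eqref{neg} and \eqref{pos} shows that $-\Im\mathfrak F_{ij}$ is negative on the non-zero balanced vectors of $\{y^\flat=0\}$ and positive on $t$. By the same argument it is Lorentzian, so $z\in\overline M$. Thus $\{f>0\}=\N_+=\widetilde N_+$.

By Lemma \ref{lemH} and \eqref{fP}, the function $f/(8\pi\tau_2^2h(t))$ is non-decreasing under $t\mapsto st$, and it tends to $1$. Scaling $t$ therefore moves any path in $\N$ with endpoints in $\{f>0\}$ into this set, while the endpoints stay in it. So the set is connected.

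\emph{Step 2: gradient bounds.} Let $p\in E^*$ have dual norm $\|p\|_*$. Put $y=\Phi^{-1}p$ and choose a balanced $y'\in y+\R x$. By \eqref{pos} and \eqref{neg},
\[
0\le\Phi(y'-y,y'-y)\le-\varrho\|y'\|^2+2\|p\|_*\|y'\|+\Phi^{-1}(p,p).
\]
Hence $-\varrho\,\Phi^{-1}(p,p)\le\|p\|_*^2$. Inserting this into \eqref{grad} gives
\begin{equation}\label{grad2}
|\D\Psi|_g^2\le6\max\big\{\D\Psi(y\otimes e)^2\ \big|\ \|y\|\le1,\ e\in\{\I,\J,\K\}\big\}.
\end{equation}

We apply this to the coordinates of $\mathcal B$. On $\mathcal R$ they are given by $\tau=r^0/r^\flat$ in the oriented plane $\Pi\cong\mathbb C$, by $t=x|r^\flat|/\mathsf a$, and by $r^a=b^ar^0-c^ar^\flat+x^a\nu$. Split $y\otimes e=r(\alpha)\otimes e+v\otimes e$.
\begin{itemize}
\item For $e\in\Pi$, the variation $r(\alpha)\otimes e$ applies an endomorphism of $\Pi$ of norm at most one. It fixes $b,c,x$, and gives $|\dot\tau|\le2\tau_2$ and $\|\dot t\|_t\le2$.
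\item A variation $v\otimes e$ with $\|v\|_x\le1$ and $|e|\le1$ fixes $\tau$ and gives $\|\dot t\|_t\le1$. It changes $b$ and $c$ at a rate bounded by a continuous function of $(\tau,t)$.
\item Modulo rotations, $r(\alpha)\otimes\nu$ equals $x\otimes\alpha$, which is of the previous type.
\end{itemize}
So there is an absolute constant $C$ with $|\D\tau|_g\le C\tau_2$ and $|\D\log p(t)|_g\le C$ for every linear form $p$ that is positive on $U$. Also $|\D b^a|_g$ and $|\D c^a|_g$ are bounded by a continuous function of $(\tau,t)$.

The invariant extension of $f$ is $8\pi\F/|r^\flat|$. By Lemma \ref{lemPhi}, its logarithmic gradient on the section is $\varrho^{-1}\Phi_{IJ}r^J-\delta_I^\flat r^\flat$. Since $\|y^\flat\|_*=1$, \eqref{grad} gives
\[
|\D\log f|_g^2\le2-2\varrho\,\Phi^{\flat\flat}\le4 .
\]

\emph{Step 3: completeness.} Consider a curve of finite length in $\{f>0\}$, starting at $t=t_0$. Along it, $\tau$ stays in a compact subset of $\mathfrak H$. By duality of convex cones, $t$ stays in $(\varepsilon t_0+\overline U)\cap(\varepsilon^{-1}t_0-\overline U)$ for some $\varepsilon>0$, and this is a compact subset of $U$. Then $b$, $c$ and $\log f$ stay bounded as well. So the projection of the curve to $\mathcal B$ stays in a compact subset of $\{f>0\}$. Over this subset $g$ dominates a multiple of the Euclidean metric, because it is invariant under fibre translations. Hence the curve stays in a compact set, and $g$ is complete.
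\end{proof}

\subsection{Obstructions}\label{secnec}

We no longer assume that $\mathcal H$ is complete. QK metrics are Einstein, hence analytic \cite{DK}. On a simply connected analytic Riemannian manifold, local Killing fields extend globally \cite{Nomizu}. So do local isometries into a complete analytic manifold \cite[Chapter VI, Section 6]{KN}.

\begin{lemma}\label{lemobs}
If the metric has a complete extension, then $\widehat N$ is a component of $\{f>0\}$.
\end{lemma}
\begin{proof}
Otherwise there is a smooth path $\gamma:[0,1]\to\{f>0\}$ with $\gamma([0,1))\subset\widehat N$ and $\det\Phi=0$ at $\gamma(1)$. By adjusting its fibre coordinates we can arrange $Y_I(\dot\gamma)=0$. Then $\vartheta_I(\dot\gamma)=\Phi_{IJ}\dot r^J$, so $g(\dot\gamma,\dot\gamma)$ is bounded and the path has finite length.

Continue the local isometry along $\gamma|_{[0,1)}$, with values in the universal cover of the extension. The image of the path is relatively compact, and the $X^I$ correspond to global Killing fields. So $g(X^I,X^J)$ is bounded along $\gamma$. By \eqref{metric}, $\Phi^{-1}$ is then bounded, a contradiction.
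\end{proof}

\begin{lemma}\label{lemMP}
Fix $b\in\R^n$ and $t\in U$, and regard functions on $D$ as functions of $w\in\mathfrak H$ through $z=b+wt$. Let $\mathcal C\subset\mathfrak H$ be the component of $\{\V>0\}$ containing all $w$ with large imaginary part. If $-\Im\mathfrak F_{ij}$ has at most one positive eigenvalue at each point of $\mathcal C$, then $\phi\ge0$ on $\mathcal C$.
\end{lemma}
\begin{proof}
Write $s=\Im w$. Since $\phi=u-s\partial_su$ with $u$ harmonic, the operator $\Delta-\frac2s\partial_s$ annihilates $\phi$. It also annihilates $s^3$, hence $\V$, and it annihilates $|w|^2$.

The Levi form of $|Z^0|^2\V$ in the variables $(Z^0,w)$ has a positive diagonal entry on $\mathcal C$, and by hypothesis it is not positive definite. So its determinant is non-positive, that is $|\nabla\V|^2\ge\V\Delta\V=\frac2s\V\partial_s\V$. For $\Psi:=\log(\V/s)$ this gives
\[
s^2|\nabla\Psi|^2=\frac{s^2|\nabla\V|^2}{\V^2}-\frac{2s\,\partial_s\V}{\V}+1\ge1 .
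\]
In the hyperbolic metric, the field $\operatorname{grad}\Psi/|\operatorname{grad}\Psi|^2$ thus has length at most one, and it increases $\Psi$ at unit rate. The superlevel sets of $\Psi$ in $\mathcal C$ are closed in $\mathfrak H$. So the flow of this field exists in $\mathcal C$ for all positive times.

Choose $s_1$ with $\{s\ge s_1\}\subset\mathcal C$, and let $\Psi_1<\infty$ be the supremum of $\Psi$ on the line $s=s_1$. We claim that $\Psi\le\Psi_1$ on $\mathcal C\cap\{s<s_1\}$. If not, then since $\Psi\to\infty$ as $s\to\infty$, there is a path in $\mathcal C$ whose endpoints lie on opposite sides of the line and satisfy $\Psi>\Psi_1$. Under the flow the endpoints never meet the line. After a finite time, $\Psi>\Psi_1$ on the whole path. This is impossible, because the path still crosses the line.

Hence $-\phi\le\V\le e^{\Psi_1}s$ on $\mathcal C\cap\{s<s_1\}$. Moreover $\phi$ is bounded for $s\ge s_1$, and $\phi=h>0$ on $\partial\mathcal C\cap\mathfrak H$. For $\varepsilon>0$, the function $-\phi-\varepsilon|w|^2$ therefore has non-positive upper limit at all boundary points of $\mathcal C$, including real ones and $\infty$. By the maximum principle it is non-positive. Now let $\varepsilon\to0$.
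\end{proof}

\begin{theorem}\label{thmnec}
If the metric has a complete extension, then $c_\ell\ge\frac{\chi}{192\pi}$, and $\phi\ge0$ on every domain $\mathcal C$ as in Lemma \ref{lemMP}. In particular $\chi>0$, unless $\Fws=0$.
\end{theorem}
\begin{proof}
Suppose that $\delta>0$. Then $f>0$ on the connected set $\mathcal L$, so $\mathcal L\subset\widehat N$ by Lemma \ref{lemobs}. Both $\Phi$ and $\Phi_0$ are thus Lorentzian on $\mathcal L$, and
\[
0<\det\Phi/\det\Phi_0=1+4\delta\,\Phi_0^{\flat\flat}.
\]
But by \eqref{flat} and Lemma \ref{lemL}, $\Phi_0^{\flat\flat}$ is unbounded below on each $\SL$-orbit in $\mathcal L$. This contradiction shows that $\delta\le0$.

Join a given point of $\mathcal C$, inside $\mathcal C$, to a point of very large imaginary part. Lift this path to $\N$ with $\tau=\I\tau_2$ and $c=0$. For large $\tau_2$ the lift ends in $\mathcal L$, and it lies in $\{f>0\}$ by \eqref{weak}. By Lemma \ref{lemobs} it lies in $\widehat N$. So the block $T$ of $\Phi$ has at most one positive eigenvalue, and the same holds for its limit $-\Im\mathfrak F_{ij}$. Lemma \ref{lemMP} now gives $\phi\ge0$ on $\mathcal C$.

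In particular, for some $t\in U$ we have $\phi(b+\I t)\ge0$ for all $b$. The mean of this periodic function is $\chi\zeta(3)/4(2\pi)^3$, so $\chi\ge0$. If $\chi=0$, the function vanishes identically. Its $q$-th Fourier coefficient is a non-zero multiple of $\sum_{d\mid q}n_{q/d}\,d^{-3}$, so all $n_q$ vanish by induction.
\end{proof}

\begin{theorem}\label{thmC}
Let $\mathcal H$ be complete. The following are equivalent.
\begin{itemize}
\item[(a)] $\Im\Fws(1,z)\ge0$ on $D$, and $c_\ell\ge\frac{\chi}{192\pi}$.
\item[(b)] For every $\kappa>0$, the space $(\widetilde N_+,g_{\overline N})$ defined by $(\kappa h,\chi,n_q,c_\ell)$ is complete.
\item[(c)] For arbitrarily large $\kappa$, the metric defined by these data has a complete extension.
\end{itemize}
\end{theorem}
\begin{proof}
Rescaling $h$ changes neither $U$ nor $u$. So (a) implies (b) by Theorem \ref{thmsuff}, and clearly (b) implies (c). Assume (c), and fix $b+\I t\in D$. For large $\kappa$ we have $\kappa h(st)>\phi(b+\I st)$ for all $s\ge1$, so $w=\I$ lies in the corresponding domain $\mathcal C$. Theorem \ref{thmnec} gives the bound on $c_\ell$, and $\phi\ge0$ on all of $D$. Since $\frac{\D}{\D s}\big(u(b+\I st)/s\big)=-\phi(b+\I st)/s^2$, we obtain
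\[
u(b+\I t)=\int_1^\infty\phi(b+\I st)\frac{\D s}{s^2}\ge0 .\qedhere
\]
\end{proof}

\begin{remark}\leavevmode
\begin{itemize}
\item By \eqref{uphi}, $u\ge0$ whenever $\chi\ge2\sum|n_q|$. If all $n_q\ge0$, then this inequality is equivalent to $u\ge0$, as one sees by letting $t\to0$ at $b=0$.
\item The full domain $\widetilde N$ is never $\SL$-invariant when $\Fws\ne0$, so it has to be replaced as in Theorem \ref{thmS}. Indeed, $\widetilde N$ is dense in $\{z\in\overline M\}$ by analyticity, and every orbit meets the latter set. Invariance would thus make $\overline M$ dense in $D$. Then $\V\ge0$, and $\V>0$ by the strong maximum principle on the half-planes $b+\mathfrak Ht$. Lemma \ref{lemMP} gives $0\le\phi\le h$ on $D$. Averaging over $b$ and letting $t\to0$ gives $\chi=0$, and then $\Fws=0$ as above.
\end{itemize}
\end{remark}

\section{Killing fields and extensions of finite volume}\label{secK}

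In this section $c_\ell$ is arbitrary. Let $\mathfrak g$ be the Lie algebra of Killing fields on the universal cover of $\widehat N$, or equivalently of germs of Killing fields at a point. It contains the abelian subalgebra $\mathfrak a$ spanned by the $X^I$. For $\epsilon\in\{y^\flat=0\}\cong\R^{n+1}$, define $L_\epsilon\in\mathfrak{gl}(E)$ by $L_\epsilon y=y^\flat\epsilon$. Let
\[
\mathfrak s:=\{L\in\mathfrak{gl}(E)\mid\D\F_r(Lr)=0\text{ for all }r\in\mathcal R\}.
\]

\begin{lemma}\label{lemnorm}\leavevmode
\begin{itemize}
\item[(i)] If $\xi\in\mathfrak g$ satisfies $[\xi,X^I]=L^I_JX^J$ with $L$ constant, then $L\in\mathfrak s$. If $L=0$, then $\xi\in\mathfrak a$.
\item[(ii)] If $\kappa\,\mathrm{Id}+L_\epsilon\in\mathfrak s$, then $\kappa=0$, and $q_i\epsilon^i=0$ for all $\gamma=(q_i)$ with $\Omega(\gamma)\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The field $X^I$ preserves $f$ and the $\theta_k$, hence the frame of (R3). So the $Q$-component of $\nabla X^I$ has coefficients $\theta_k(X^I)/f$, up to a fixed factor. By \eqref{thetas}, the inner products of these components are a fixed multiple of $\mu^I\cdot\mu^J$, where $\mu^I:=r^I/f$.

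As the scalar curvature is non-zero, $\xi$ preserves $Q$. Therefore the variations $\xi\mu$ and $L\mu$ have the same effect on all products $\mu^I\cdot\mu^J$. The $\mu^I$ span $\R^3$, so these variations differ by an infinitesimal rotation. Since $\F(\mu)=1/8\pi$ is constant, we get $\D\F(L\mu)=0$. By homogeneity, rotation invariance and analyticity, $L\in\mathfrak s$. If $L=0$, then $\xi$ projects to zero on $\mathcal B$, and $\xi\in\mathfrak a$ by Lemma \ref{lemcomm}.

(ii) The hypothesis says that $\kappa f+\epsilon^i\partial_{\zeta^i}f=0$. Consider the Fourier expansion \eqref{fB} in $\zeta$. Its constant term is not identically zero, so $\kappa=0$. Each ray that meets the support of $\Omega$ contains a shortest element of the support, and the Fourier coefficient of that element is non-zero. This gives the second claim.
\end{proof}

\begin{theorem}\label{thmK}
If the $q$ with $n_q\ne0$ span $\R^n$, then $\mathfrak g=\mathfrak a\cong\R^{n+2}$.
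\end{theorem}
\begin{proof}
We first show that $\mathfrak s=0$. The maps $1+L_\epsilon$ with $\epsilon\in\Z^{n+1}$ preserve $\F$. They act on $\mathfrak s$ by conjugation, as commuting unipotent operators. If $\mathfrak s\ne0$, some non-zero $L\in\mathfrak s$ therefore commutes with all $L_\epsilon$. This forces $L=\kappa\,\mathrm{Id}+L_{\epsilon'}$. The support of $\Omega$ spans $\R^{n+1}$, so $L=0$ by Lemma \ref{lemnorm}(ii), a contradiction. By Lemma \ref{lemnorm}(i), $\mathfrak a$ is thus its own normalizer in $\mathfrak g$.

Next we show that $\operatorname{ad}X$ is nilpotent on $\mathfrak g$ for $X\in\mathfrak a$. Each point $p$ gives a norm $\|\xi\|_p=|\xi|_p+|\nabla\xi|_p$ on $\mathfrak g$. The second derivative of a Killing field is a contraction of the field with the curvature $R$. So the spectral radius of $\operatorname{ad}X$ is at most $C(1+|R|_p)\|X\|_p$, where $C$ depends only on the dimension.

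Take $p\in\mathcal L\cap\{\tau_2>1\}$, and let $\Theta_s(Z,\zeta,\widetilde\zeta,\sigma)=(sZ,s\zeta,s\widetilde\zeta,s^2\sigma)$ for $s\ge1$. In $\Theta_s^*g$, the parameter $c_\ell$ is replaced by $c_\ell/s^2$, and the Bessel series decay exponentially with all their derivatives. Hence $\Theta_s^*g$ converges smoothly near $p$ to the tree-level c-map metric of $\mathfrak F$, which is positive definite since $z\in\overline M$. Moreover $\Theta_s^*X^i=s^{-1}X^i$ and $\Theta_s^*X^\flat=s^{-2}X^\flat$. So the bound at $\Theta_s(p)$ tends to zero, which proves nilpotency.

If $\mathfrak g\ne\mathfrak a$, then the commuting nilpotent operators $\operatorname{ad}X$ annihilate a non-zero vector of $\mathfrak g/\mathfrak a$. This contradicts the first paragraph.
\end{proof}

Complete QK manifolds that are not locally symmetric can have an end of finite volume \cite{CRT}. In our class the total volume is always infinite.

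\begin{theorem}\label{thmV}
If $\Fws\ne0$, then every complete extension has infinite volume.
\end{theorem}
\begin{proof}
Suppose that a complete extension has finite volume. The Killing algebra of its universal cover is $\mathfrak g$. By Proposition \ref{propB} it is semisimple, so all its derivations are inner.

Choose $\gamma=(q_i)$ with $\Omega(\gamma)\ne0$, and $\epsilon\in\Z^{n+1}$ with $q_i\epsilon^i\ne0$. Let $G_\epsilon$ be the group of automorphisms of $\mathfrak g$ that fix $X^\flat$ and map $X^i$ to $X^i+s\epsilon^iX^\flat$, for some $s\in\R$. It is real algebraic, so it has finitely many components. The shift $\zeta\mapsto\zeta+\epsilon$ of (R1) preserves $\widehat N$, and by analyticity it is an isometry there. It induces an element of $G_\epsilon$ with $s=1$.

As $\R$ has no non-trivial finite subgroup, the homomorphism $s:G_\epsilon\to\R$ is non-trivial on the identity component. So some derivation of $\mathfrak g$ restricts to $X^I\mapsto(L_\epsilon)^I_JX^J$. This derivation is inner, and Lemma \ref{lemnorm} gives $q_i\epsilon^i=0$, a contradiction.
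\end{proof}

\section{Two examples with full S-duality}\label{secE}

We return to the examples of \cite[Section 5]{CT23}. A primed sum runs over $(m,l)\in\Z^2-\{0\}$.

\begin{corollary}[D($-1$) instantons]
Let $\mathcal H$ be complete and let all $n_q$ vanish. The metric has a complete extension if and only if $0\le\chi\le192\pi c_\ell$. For $0<\chi=192\pi c_\ell$ it is complete and $\mathcal G$-invariant on the domain
\[
h(t)>\frac{\chi}{8(2\pi)^3}\sideset{}{'}\sum\frac1{|m\tau+l|^3}.
\]
\end{corollary}
\begin{proof}
Here $u=\phi=\chi\zeta(3)/4(2\pi)^3$. Apply Theorems \ref{thmS}, \ref{thmsuff} and \ref{thmnec}, together with \eqref{fP}.
\end{proof}

For $h=t^3/6$, the displayed inequality is the condition $R_1>0$ of \cite[Section 5]{CT23}. The incomplete manifold $\{R_1>0,\ R_2>0\}$ of that paper thus becomes complete when the second condition is dropped. By Theorem \ref{thmV}, its finite volume quotients have no complete extension of finite volume.

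\begin{corollary}[The resolved conifold]
Let $h=t^3/6$, $\chi=2$ and $c_\ell=\frac1{96\pi}$, with $n_1=1$ and $n_q=0$ for $q>1$. The metric is complete and positive definite on the domain
\[
\frac{t^3}6>\frac1{4(2\pi)^3}\sideset{}{'}\sum\frac{1-(1+2\pi|m\tau+l|t)\,e^{-2\pi|m\tau+l|t}\cos2\pi(mc+lb)}{|m\tau+l|^3}.
\]
The group $\SL\ltimes(\Z\ltimes H_{4,D})$ acts on it by isometries, and the Lie algebra of Killing fields is $\R^3$. No manifold covered by it has finite volume.
\end{corollary}
\begin{proof}
Here $\mathcal H$ is a point, $\chi=2\sum|n_q|$ and $\delta=0$. Apply Theorems \ref{thmS}, \ref{thmsuff}, \ref{thmK} and \ref{thmV}.
\end{proof}

This proves the invariance and the completeness anticipated in \cite[Remark 5.8]{CT23}.

\appendix
\section{A Bochner theorem in finite volume}\label{app}

Applying Bochner's formula to the volume of the orbits of an abelian group is a known idea in the compact case \cite{Rong}. A semisimplicity theorem for cocompact unimodular groups is \cite[Theorem 4.1]{BL}. We need a version for finite volume, without bounds on the sectional curvature.

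\begin{lemma}\label{lemcomm}
Let $\xi_1,\dots,\xi_k$ be commuting, pointwise independent Killing fields on a connected Riemannian manifold. If $\xi=\sum a_j\xi_j$ is a Killing field commuting with all $\xi_i$, then the functions $a_j$ are constant.
\end{lemma}
\begin{proof}
Commutativity gives $\xi_ia_j=0$. Inserting $\xi_i$ into the Killing equation of $\xi$ then gives $\sum_jg(\xi_i,\xi_j)\D a_j=0$.
\end{proof}

\begin{proposition}\label{propB}
Let $\mathcal M$ be a complete connected Riemannian manifold of finite volume, with $\mathrm{Ric}=-\Lambda g$ and $\Lambda>0$. Then the Killing algebra of its universal cover $\widetilde{\mathcal M}$ is semisimple or zero.
\end{proposition}
\begin{proof}
Let $G$ be the isometry group of $\widetilde{\mathcal M}$ and $\Gamma\subset G$ the deck group. If the claim fails, then the last non-zero term of the derived series of the radical is a $G$-invariant abelian ideal. Let $\xi_1,\dots,\xi_k$ be a basis of it. Lemma \ref{lemcomm}, applied where their rank is maximal, shows that these fields are independent at some point. By analyticity they are independent off a closed null set. Put $w=\frac12\log\det g(\xi_i,\xi_j)$. Elements of $G$ change $w$ by constants, so $\nabla w$ is $G$-invariant.

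\emph{Step 1: two inequalities.} At a point where $w$ is finite, we may take the $\xi_i$ orthonormal. We have $\nabla\big(g(\xi_i,\xi_j)\big)=-2\nabla_{\xi_j}\xi_i$, and this vector is orthogonal to the orbit. As $\nabla\xi_i$ is skew, it follows that $|\nabla\xi_i|^2\ge2\sum_j|\nabla_{\xi_j}\xi_i|^2$. Bochner's formula then gives
\begin{equation}\label{B1}
\Delta w=k\Lambda+\sum_i|\nabla\xi_i|^2-2\sum_{i,j}|\nabla_{\xi_j}\xi_i|^2\ge k\Lambda .
\end{equation}
The function $w$ is the decreasing limit of the continuous subharmonic functions $\max(w,-j)$, so it is subharmonic on $\widetilde{\mathcal M}$. Hence $\nabla w$ is locally integrable, and \eqref{B1} holds in the sense of distributions. For a smooth $G$-invariant function $\varphi$, the formula $\nabla w=-\sum\nabla_{\xi_i}\xi_i$ gives
\begin{equation}\label{B2}
|g(\nabla w,\nabla\varphi)|=\Big|\sum_i\nabla^2\varphi(\xi_i,\xi_i)\Big|\le\sqrt k\,|\nabla^2\varphi| .
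\end{equation}

\emph{Step 2: invariant test functions.} For $\beta\in C_c(\widetilde{\mathcal M})$ put $\overline\beta(p)=\int_G\beta(\gamma p)\,\D\gamma$, using a right Haar measure. The action is proper, so $\overline\beta$ is well defined. It is $G$-invariant with support in $G\cdot\operatorname{supp}\beta$, hence bounded. For smooth $\beta$, all its covariant derivatives are bounded too.

Let $C_\Gamma>0$ be the measure of a Borel set of representatives of $G/\Gamma$. Unfolding gives
\begin{equation}\label{B3}
\int_{\mathcal M}F\,\overline\beta=C_\Gamma\int_{\widetilde{\mathcal M}}F\beta
\end{equation}
for $G$-invariant $F\ge0$ and $\beta\ge0$. Taking $F=1$ shows that $C_\Gamma<\infty$. So \eqref{B3} holds for all $\beta$ and all locally integrable invariant $F$.

Suppose that an invariant $F\in L^2(\mathcal M)$ is orthogonal to $(1-\Delta)\overline\beta$ for all smooth $\beta$. Then $\Delta F=F$ by \eqref{B3}, and $F=0$ because $\mathcal M$ is complete. The constant $1$ is invariant and square integrable. Hence there are $\varphi_j=\overline\beta_j$ with $(1-\Delta)(\varphi_j-1)\to0$ in $L^2(\mathcal M)$. Integration by parts is valid for bounded functions with bounded derivatives, since $\mathcal M$ is complete of finite volume. It shows that $\varphi_j-1$, $\nabla\varphi_j$ and $\Delta\varphi_j$ tend to zero in $L^2$, and that
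\[
\|\nabla^2\varphi_j\|_2^2=\|\Delta\varphi_j\|_2^2+\Lambda\|\nabla\varphi_j\|_2^2\longrightarrow0 .
\]

\emph{Step 3: conclusion.} By \eqref{B3}, $\varphi_j^2|\nabla w|$ is integrable on $\mathcal M$. Test \eqref{B1} against $\varphi_j^2$ times compactly supported cut-off functions that tend to $1$ and whose gradients tend to zero uniformly. In the limit, \eqref{B2} gives
\[
k\Lambda\int_{\mathcal M}\varphi_j^2\le-2\int_{\mathcal M}\varphi_j\,g(\nabla w,\nabla\varphi_j)\le2\sqrt k\,\|\varphi_j\|_2\,\|\nabla^2\varphi_j\|_2 .
\]
As $j\to\infty$, the left side tends to $k\Lambda\operatorname{vol}(\mathcal M)>0$ and the right side tends to zero. This is a contradiction.
\end{proof}

\begin{thebibliography}{RRSTV07}
\bibitem[AB15]{AB} S.~Alexandrov and S.~Banerjee, \emph{Hypermultiplet metric and D-instantons}, JHEP 02 (2015) 176, arXiv:1412.8182.
\bibitem[ACDM15]{ACDM} D.~V.~Alekseevsky, V.~Cort\'es, M.~Dyckmanns and T.~Mohaupt, \emph{Quaternionic K\"ahler metrics associated with special K\"ahler manifolds}, J. Geom. Phys. 92 (2015), arXiv:1305.3549.
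\bibitem[AP12]{AP} S.~Alexandrov and B.~Pioline, \emph{S-duality in twistor space}, arXiv:1206.1341.
\bibitem[AS09]{AS} S.~Alexandrov and F.~Saueressig, \emph{Quantum mirror symmetry and twistors}, arXiv:0906.3743.
\bibitem[BL23]{BL} C.~B\"ohm and R.~A.~Lafuente, \emph{Non-compact Einstein manifolds with unimodular isometry group}, arXiv:2307.13235.
\bibitem[CDS17]{CDS} V.~Cort\'es, M.~Dyckmanns and S.~Suhr, \emph{Completeness of projective special K\"ahler and quaternionic K\"ahler manifolds}, Springer INdAM Series 23 (2017), 81--106.
\bibitem[CHM12]{CHM} V.~Cort\'es, X.~Han and T.~Mohaupt, \emph{Completeness in supergravity constructions}, Commun. Math. Phys. 311 (2012), 191--213.
\bibitem[CNS16]{CNS} V.~Cort\'es, M.~Nardmann and S.~Suhr, \emph{Completeness of hyperbolic centroaffine hypersurfaces}, Comm. Anal. Geom. 24 (2016), arXiv:1407.3251.
\bibitem[CRT21]{CRT} V.~Cort\'es, M.~R\"oser and D.~Thung, \emph{Complete quaternionic K\"ahler manifolds with finite volume ends}, arXiv:2105.00727.
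\bibitem[CT22]{CT22} V.~Cort\'es and I.~Tulli, \emph{Quaternionic K\"ahler metrics associated to special K\"ahler manifolds with mutually local variations of BPS structures}, Ann. Henri Poincar\'e 23 (2022), 2025--2067.
\bibitem[CT23]{CT23} V.~Cort\'es and I.~Tulli, \emph{S-duality and the universal isometries of instanton corrected q-map spaces}, arXiv:2306.01463.
\bibitem[DK81]{DK} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.
\bibitem[dWS06]{dWS} B.~de Wit and F.~Saueressig, \emph{Off-shell $N=2$ tensor supermultiplets}, JHEP 09 (2006) 062.
\bibitem[Ion19]{Ionas} R.~A.~Iona\c{s}, \emph{An analogue of the Gibbons--Hawking Ansatz for quaternionic K\"ahler spaces}, arXiv:1901.11166.
\bibitem[KN63]{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.
\bibitem[Nom60]{Nomizu} K.~Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.
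\bibitem[Ron98]{Rong} X.~Rong, \emph{A Bochner theorem and applications}, Duke Math. J. 91 (1998), 381--392.
\bibitem[RRSTV07]{RRSTV} D.~Robles-Llana, M.~Ro\v{c}ek, F.~Saueressig, U.~Theis and S.~Vandoren, \emph{Nonperturbative corrections to 4D string theory effective actions from $\SL$ duality and supersymmetry}, Phys. Rev. Lett. 98 (2007), arXiv:hep-th/0612027.
\end{thebibliography}
\end{document}
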